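\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[sc]{mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\below}{{\downarrow}}

\title{On the classification of structures of size $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the isomorphism relation on structures of size $\aleph_1$ without assuming the continuum hypothesis. The main result is that, relative to a weakly compact cardinal, it is consistent that this relation is $\Delta^1_1$ and has a $\Sigma^1_1$ set of representatives. The models of size $\aleph_1$ of every theory, even an unstable one, are then classified by definable invariants. In the other direction, the relation is a $\Sigma^1_1$-complete set whenever $\mathfrak b=\aleph_1$ or $\mathfrak p>\aleph_1$.
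\end{abstract}

\section{Introduction}

The programme of Friedman, Hyttinen and Kulikov \cite{FHK14} rests on the idea that Shelah's dividing lines can be recovered from the descriptive complexity of $\cong_T$, the isomorphism relation on the models of $T$ of a fixed uncountable size $\kappa$. In particular, on the non-structure side there should be no definable complete invariants.

When $\kappa^{<\kappa}=\kappa$ this idea is well confirmed, in some cases under further hypotheses on $\kappa$. Building on \cite{HT91} and \cite{MV93}, it was proved in \cite{FHK14} that $\cong_T$ is $\Delta^1_1$ for classifiable $T$ and is not $\Delta^1_1$ for unstable $T$. By \cite{HK15}, isomorphism of dense linear orders is $\Sigma^1_1$-complete in $L$. Hyttinen and Moreno \cite{HM17} reduced the classifiable theories to the stable theories with OCP at inaccessible cardinals, and Moreno \cite{Mor23} reduced them to all non-classifiable theories at many successor cardinals.

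At $\kappa=\aleph_1$ the assumption $\kappa^{<\kappa}=\kappa$ is CH. It is used in the proofs, as \cite{FHK14} points out, but there was reason to expect that the non-structure side does not depend on it. Shelah's many-models theorem \cite{She90} holds in ZFC. So does his construction of non-isomorphic models of size $\aleph_1$ that are equivalent in Ehrenfeucht--Fra\"iss\'e games of any given countable length \cite{She08}. Hyttinen, Moreno and V\"a\"an\"anen \cite{HMV25} showed that the Borelness of isomorphism classes remains tied to stability theory when $\kappa^{<\kappa}>\kappa$. Finally, the club filter reduces to isomorphism, and under Woodin's axiom $(*)$ it is not $\Delta^1_1$, although it can be $\Delta^1_1$ under Martin's axiom \cite{HLSW}. To our knowledge the basic question remained open: does ZFC prove that some theory has a non-$\Delta^1_1$ isomorphism relation at $\aleph_1$?

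We show that it does not, provided that a weakly compact cardinal is consistent. We first prove that CH can be weakened considerably: if $\mathfrak b=\aleph_1$ or $\mathfrak p>\aleph_1$, then isomorphism is a $\Sigma^1_1$-complete set (Theorem \ref{complete}). This covers the Cohen and random models, and Martin's axiom. Then we construct a model in which all isomorphism types of size $\aleph_1$ are listed, without repetitions, by a $\Sigma_1$-definable sequence (Theorem \ref{main}). In this model every $\cong_T$ is $\Delta^1_1$, and there is a $\Delta^1_1$ reduction of $\cong_T$ to $\cong_{T'}$ as soon as $T'$ has at least as many models as $T$ (Corollary \ref{cor}). We make no claim that these reductions are Borel, and we do not know whether the large cardinal is needed.

Making a set definable by adding generic codes for its members is an old method \cite{Har77}, applied to the stationary sets in \cite{HLSW}. The difficulty here is that after two structures have been declared non-isomorphic, the coding itself may add an isomorphism between them. Our codes are colourings of graphs of the kind introduced by Hajnal and M\'at\'e \cite{HaM75}. Isomorphisms differ from colourings in that $hg^{-1}f$ is an isomorphism whenever $f,g,h$ are. We use this to show that an isomorphism which can be added by colouring the graphs can also be added without colouring any of them. The treatment of definable iterations is modelled on \cite{JS88}, and the coset structures of Section 2 follow a method of Shelah (see \cite{She08}).

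Fix a countable relational vocabulary with infinitely many symbols of each arity, and let $\A_x$ be the structure with domain $\omega_1$ coded by $x\in2^{\omega_1}$. Write $x\cong y$ for $\A_x\cong\A_y$, and let $\cong_T$ be the restriction of $\cong$ to the codes of models of $T$. A subset of $(2^{\omega_1})^n$ is $\Sigma^1_1$ if it is $\Sigma_1$-definable with parameters over $H(\aleph_2)$. Equivalently, it has an existential second-order definition over $(\omega_1,<)$ with a subset of $\omega_1$ as a parameter. (A relation on $\omega_1$ is well-founded if and only if its restrictions to countable ordinals have rank functions into $\omega_1$.) Under CH these are the projections of closed sets, as in \cite{FHK14}. A set is $\Delta^1_1$ if it and its complement are $\Sigma^1_1$, and a function is $\Delta^1_1$ if its graph is.

We call a $\Sigma^1_1$ set $B$ \emph{complete} if every $\Sigma^1_1$ set is $F^{-1}[B]$ for some $F$ such that each bit of $F(x)$ depends on a fixed finite set of bits of $x$. Such an $F$ is coded in $H(\aleph_2)$. Since there is a universal $\Sigma^1_1$ set, a complete set is not $\Delta^1_1$.

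\section{Linear Solutions}

In this section we turn an arbitrary existence problem into an isomorphism problem by making it linear over $\mathbb F_2$. The rest of the paper is independent of this section.

\begin{definition}
Fix a set of coordinates and a set of values, both of size $\aleph_1$. A system is a set $\Y$ of finite partial functions from coordinates to values. A solution of $\Y$ is a total function whose finite restrictions are all in $\Y$. A linear solution assigns to each finite set $s$ of coordinates a finite set $\mu_s$ of members of $\Y$ with domain $s$, so that $\mu_\emptyset=\{\emptyset\}$ and, for $s\subseteq t$, a function $p$ with domain $s$ is in $\mu_s$ exactly when it has an odd number of extensions in $\mu_t$.
\end{definition}

A solution $y$ gives the linear solution $\mu_s=\{y\rest s\}$.

\begin{lemma}\label{linear}
To each system $\Y$ one can assign structures $\M_\Y$ and $\N_\Y$ of size $\aleph_1$ which are isomorphic if and only if $\Y$ has a linear solution. Each atomic fact about them depends on finitely many bits of $\Y$.
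\end{lemma}
\begin{proof}
Let $Z_s$ be the $\mathbb F_2$-vector space whose basis consists of all functions from $s$ to the values. Restriction induces linear maps $Z_t\to Z_s$ for $s\subseteq t$. Both structures consist of the disjoint union of the $Z_s$, with symbols for the sets $Z_s$, for these maps and for all translations of each $Z_s$. They have one more predicate. In $\M_\Y$ it holds of the sums of an even number of members of $\Y$, and in $\N_\Y$ of the sums of an odd number.

A bijection that respects the translations acts on each $Z_s$ as the translation by some $\mu_s$. It is an isomorphism exactly when $(\mu_s)$ is a linear solution. To make the vocabulary finite, add a copy of the rigid structure $(\omega_1,<)$ and use it to index the symbols.
\end{proof}

A system may have a linear solution and no solution. We rule this out by adding redundant coordinates.

\begin{theorem}\label{complete}
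If $\mathfrak b=\aleph_1$ or $\mathfrak p>\aleph_1$, then $\cong$ is a $\Sigma^1_1$-complete set.
\end{theorem}
\begin{proof}
Let $A\subseteq2^{\omega_1}$ be $\Sigma^1_1$. Put its definition in Skolem normal form and merge the Skolem functions into one function $y:\omega_1\to\omega_1$. Let $\Y(x)$ consist of the finite partial functions that contain no counterexample to the universal sentence obtained. Then $x\in A$ if and only if $\Y(x)$ has a solution. Moreover $\Y(x)$ is closed under restrictions, and whether $p\in\Y(x)$ depends on finitely many bits of $x$. By Lemma \ref{linear} it suffices to find systems $\Y'(x)$, with the same kind of dependence on $x$, such that $\Y'(x)$ has a linear solution exactly when $\Y(x)$ has a solution.

\medskip\noindent\textbf{Case $\mathfrak b=\aleph_1$.}
There is a family $\mathcal H$ of $\aleph_1$ functions $h:\omega_1\to[\omega_1]^{<\omega}$ such that for any distinct $v_k<\omega_1$ and any finite $s_k\subseteq\omega_1$ ($k<\omega$), some $h\in\mathcal H$ has $s_k\subseteq h(v_k)$ for infinitely many $k$. Indeed, for each infinite $\alpha<\omega_1$ fix a bijection $e_\alpha:\omega\to\alpha$, and take functions with $h(e_\alpha(n))=e_\alpha[f(n)]$, where $f$ ranges over an unbounded family of $\aleph_1$ increasing functions. Such a family is unbounded on every infinite subset of $\omega$.

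To the coordinates $\beta<\omega_1$ add the coordinates $(\beta,h)$ for $h\in\mathcal H$, with the intended value $y\rest(\{\beta\}\cup h(y(\beta)))$. Let $\Y'(x)$ consist of the finite assignments that are computed in this way from a single member of $\Y(x)$. A solution of $\Y(x)$ gives a solution of $\Y'(x)$.

Conversely, let $(\mu_s)$ be a linear solution of $\Y'(x)$, and put
$$K_\beta=\{p(\beta)\mid \beta\in s\in[\omega_1]^{<\omega},\ p\in\mu_s\}.$$
Suppose $K_\beta$ is infinite, and choose $p_k\in\mu_{s_k}$ with distinct values $v_k=p_k(\beta)$. Take $h$ as above and let $c=(\beta,h)$. If $s_k\subseteq h(v_k)$, then a member of $\mu_{s_k\cup\{c\}}$ extends $p_k$ if and only if its value at $c$ extends $p_k$. Hence an odd number of members of $\mu_{\{c\}}$ have a value extending $p_k$. This holds for infinitely many $k$, although $\mu_{\{c\}}$ is finite, a contradiction. So all $K_\beta$ are finite. Since no $\mu_s$ is empty, compactness gives a solution of $\Y(x)$ in $\prod_\beta K_\beta$.

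\medskip\noindent\textbf{Case $\mathfrak p>\aleph_1$.}
By \cite{Bel81}, Martin's axiom holds for $\sigma$-centred forcings and $\aleph_1$ dense sets. Fix almost disjoint infinite sets $a_{\beta\gamma}\subseteq\omega$ for $\beta,\gamma<\omega_1$. For $j=(\gamma,n)\in\omega_1\times\omega$, let $F_{\beta j}\subseteq2^\omega$ be the closed set of those $r\subseteq\omega$ with $\sup\{k+1\mid k\in r\cap a_{\beta\gamma}\}=n$. An \emph{exit} of $F_{\beta j}$ is a minimal $c\in2^{<\omega}$ with no extension in $F_{\beta j}$. We use three kinds of coordinates, whose values are computed from a real $r$:
\begin{itemize}
\item one for each $k<\omega$, with value $r\rest k$;
\item one for each $(\beta,j)$, whose value is the exit of $F_{\beta j}$ along $r$, or $\infty$ if $r\in F_{\beta j}$;
\item one for each $\beta$, whose value is the unique $j=(\gamma,n)$ with $r\in F_{\beta j}$.
\end{itemize}
A finite assignment is in $\Y'(x)$ if it is computed from some $r$ for which its coordinates of the third kind are well defined, and the resulting finite function $\beta\mapsto\gamma$ is in $\Y(x)$. If $y$ solves $\Y(x)$, almost disjoint coding gives an $r$ such that $r\cap a_{\beta\gamma}$ is finite exactly when $y(\beta)=\gamma$. This $r$ yields a solution of $\Y'(x)$.

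Conversely, let $(\mu_s)$ be a linear solution of $\Y'(x)$. If $E$ is a property of $r$ determined by the coordinates in a finite set $s$, let $\mu(E)\in\mathbb F_2$ be the parity of the number of members of $\mu_s$ that satisfy $E$. This measure does not depend on $s$, and it is additive on every partition determined by one finite $s$. For $c\in2^{<\omega}$ and a finite set $p$ of pairs $(\beta,j)$, let $[c,p]$ say that $c\subseteq r$ and $r\in F_{\beta j}$ for all $(\beta,j)\in p$. Write $[c]$ for $[c,\emptyset]$. Each $F_{\beta j}$ has only finitely many exits $c$ with $\mu[c]=1$.

Call $(c,p)$ \emph{stable} if, for all $(\beta,j)\in p$, no exit of $F_{\beta j}$ is an initial segment of $c$, and all its exits extending $c$ have measure $0$. In that case $\mu[c,p]=\mu[c]$. To see this, split $[c]\setminus[c,p]$ according to the shortest initial segment $c'$ of $r$ that is an exit of one of these sets. This partition is determined by finitely many coordinates, and its pieces are the properties $[c']$, which have measure $0$.

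Let $R$ be the set of stable pairs with $\mu[c]=1$, ordered by extension in both components. Conditions with the same $c$ form a centred set. If $(c,p)\in R$, then $\mu[c,p]=1$, so $p$ is a function and the induced map $\beta\mapsto\gamma$ is in $\Y(x)$. Given any $\beta$, there is $j$ with $\mu[c,p']=1$, where $p'=p\cup\{(\beta,j)\}$. Choose $c'\supseteq c$ with $\mu[c',p']=1$ that is longer than all exits of $F_{\beta j}$ of measure $1$. Then $(c',p')$ is stable, and so it is in $R$. Thus the conditions that mention $\beta$ are dense. A filter meeting these $\aleph_1$ dense sets gives a solution of $\Y(x)$.
\end{proof}

\section{Forcing with Words}

We now associate to a ccc forcing $P$ a forcing $\WW(P)$ which makes two structures isomorphic whenever $P$ does, but in which conditions are more often compatible.

Stronger conditions are smaller, $p\parallel q$ means that $p$ and $q$ are compatible, and $P\below p=\{q\in P\mid q\le p\}$. We write $P\lessdot P'$ if $P$ is a complete suborder of $P'$. Then each $p'\in P'$ has a \emph{projection} to $P$, that is, a condition of $P$ all of whose extensions in $P$ are compatible with $p'$. If $p'\le p\in P$, the projection can be taken below $p$. The relation $P\lessdot P'$ persists to outer models. All products and iterations have finite support.

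\begin{definition}
Let $P$ be ccc. A permutation name is a countable set $\sigma\subseteq P\times\omega\times\omega$ such that $P$ forces $\{(a,b)\mid\exists p\in G\ (p,a,b)\in\sigma\}$ to be a permutation of $\omega$. A word is a sequence $\bar p=(p_0,\dots,p_{n-1})\in P^n$ with $n$ odd. It realizes the triple $(\sigma,a,b)$ if there is a walk $a=a_0,a_1,\dots,a_n=b$ such that
$$p_j\Vdash\sigma(a_j)=a_{j+1}\text{ for even }j,\qquad p_j\Vdash\sigma(a_{j+1})=a_j\text{ for odd }j.$$
The equation forced by $p_j$ is the $j$-th step of the walk. $\WW(P)$ is the set of finite sets of triples that are all realized by one word, ordered by reverse inclusion.
\end{definition}

The walk is determined by the word, $\sigma$ and either end point. It does not change when the letters are strengthened. So conditions realized by compatible elements of $P^n$ are compatible. It follows that $\WW(P)$ is Knaster in every outer model in which $P$ is Knaster.

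\begin{lemma}\label{addiso}
Let $\M$ and $\N$ have domain $\omega_1$. If $P$ forces $\M\cong\N$, then so does $\WW(P)$.
\end{lemma}
\begin{proof}
Let $\dot f$ name an isomorphism. By the ccc, $\omega_1$ can be partitioned into countably infinite intervals $J$ such that $\dot f[J]=J$ is forced. Identify each $J$ with $\omega$, and let $\sigma_J$ be a permutation name for $\dot f\rest J$. Given a generic filter for $\WW(P)$ and $a,b\in J$, put $f^*(a)=b$ if $\{(\sigma_J,a,b)\}$ is in the filter.

By uniqueness of walks, $f^*$ is an injective function. Strengthening the letters of a word one after another, from either end, shows that $f^*$ is total and onto. A finite part of $f^*$ is realized by one word. For each $j$, the $j$-th steps form a finite map that $p_j$ forces into $\dot f$, so they form a partial isomorphism from $\M$ to $\N$. The given part of $f^*$ is an alternating composition of these maps and their inverses. Hence $f^*$ is an isomorphism.
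\end{proof}

Suppose $\bar p\in P^n$ realizes $u\in\WW(P)$. We say that $\bar q\in P^n$ \emph{settles} $(u,\bar p)$ if $q_j$ decides both $\sigma(a)$ and $\sigma^{-1}(b)$ whenever ``$\sigma(a)=b$'' is the $j$-th step of the walk of a triple in $u$. The values decided may differ from those given by $p_j$. Such $\bar q$ form a dense open subset of $P^n$.

\begin{lemma}\label{zigzag}
Suppose $\bar p,\bar p'\in P^n$ realize $u,u'$ respectively, $\bar q$ settles $(u,\bar p)$, and $\bar q'$ settles $(u',\bar p')$. If $\bar q\parallel\bar p'$, $\bar q\parallel\bar q'$ and $\bar p\parallel\bar q'$, then $u\parallel u'$.
\end{lemma}
\begin{proof}
Fix $j<n$ and choose $x\le q_j,p'_j$, $y\le q_j,q'_j$ and $z\le p_j,q'_j$. If ``$\sigma(a)=b$'' is a $j$-th step for $u$ and $q_j\Vdash\sigma(a)=d$, then the word $(x,y,z)$ has the walk $a,d,a,b$. If it is a $j$-th step for $u'$ and $q'_j\Vdash\sigma(c)=b$, then $(x,y,z)$ has the walk $a,b,c,b$. Replace the $j$-th letter by $(x,y,z)$ if $j$ is even and by $(z,y,x)$ if $j$ is odd. The resulting word of length $3n$ realizes $u\cup u'$.
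\end{proof}

\begin{lemma}\label{tree}
If $P\lessdot P'$ are ccc and $P$ is atomless, then $\WW(P)\lessdot\WW(P')$, and $\WW(P)$ consists of those conditions of $\WW(P')$ whose names mention only elements of $P$.
\end{lemma}
\begin{proof}
The second assertion follows by replacing the letters of a word by projections. It implies that incompatibility is preserved, so it remains to find a projection of a given $u=\{(\sigma_i,a_i,b_i)\mid i<k\}\in\WW(P')$. Let $\sigma$ name the permutation $\prod_i\sigma_i$ of $\omega^k$. A word realizes $u$ exactly when it has a $\sigma$-walk from $(a_i)_{i<k}$ to $(b_i)_{i<k}$.

We build a countable tree in which every edge joins a left vertex to a right vertex. Each vertex $v$ gets a label $\ell(v)\in\omega^k$, and each edge $vw$, with $v$ on the left, carries a condition $e_{vw}\in P$, so that:
\begin{enumerate}[(i)]
\item $e_{vw}$ is a projection of a condition that forces $\sigma(\ell(v))=\ell(w)$;
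\item the edges at each vertex carry, without repetition, the members of an infinite maximal antichain of $P$.
\end{enumerate}
Begin with a path $v_0,\dots,v_n$, where $v_0$ is a left vertex. Label it by the walk of a word realizing $u$, and put projections of the letters on its edges. As $P$ is atomless, we can strengthen these conditions to be pairwise incompatible and not predense. For a left vertex $v$, the projections of conditions deciding $\sigma(\ell(v))$ are dense and open in $P$, so we can obtain (ii) at $v$ by attaching new leaves. Right vertices are treated in the same way with $\sigma^{-1}$. Repeat this for $\omega$ rounds.

Identify each side of the tree with $\omega$. By (ii), $\tau=\{(e_{vw},v,w)\mid vw\text{ is an edge}\}$ is a permutation name for $P$, and the initial path shows that $u_0=\{(\tau,v_0,v_n)\}\in\WW(P)$. Suppose a word over $P$ realizes some $u_1\le u_0$. Its $\tau$-walk follows edges of the tree from $v_0$ to $v_n$, and each letter is compatible with the condition on the edge it crosses. By (i), each letter can be strengthened in $P'$ to force the corresponding equation for $\sigma$. The new word realizes $u_1\cup u$. So $u_0$ is a projection of $u$.
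\end{proof}

\section{Ladder Graphs}

In this section we prepare the graphs used for coding, and an iteration that colours all of them. This iteration will serve as an upper bound for every possible continuation of the final construction.

For transitive models $U\subseteq U'$ and forcings $P\in U$, $P'\in U'$, write $P\lessdot_UP'$ if $P$ is a suborder of $P'$ and every maximal antichain of $P$ that lies in $U$ is a maximal antichain of $P'$. We need two known results.

\medskip\noindent\textbf{Theorem.} \textit{(Kunen; see \cite{HS85}, \cite{BB04}) Let $\kappa$ be weakly compact in $L$, let $G^*$ be $\mathrm{Col}(\omega,{<}\kappa)$-generic over $L$, and let $U$ be a ccc extension of $L[G^*]$. Then $L(\mathbb R)^U$ is a Solovay model over $L$. In particular, for a real $a\in U$, $L(\mathbb R)^U\models\varphi(a)$ if and only if $\mathrm{Col}(\omega,{<}\kappa)$ forces over $L[a]$ that $L(\mathbb R)\models\varphi(a)$.}

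\medskip\noindent\textbf{Iteration lemma.} \textit{(See \cite{BF11}) Let $(P_\alpha,\dot Q_\alpha)\in U$ and $(P'_\alpha,\dot Q'_\alpha)\in U'$ be finite support iterations of length $\rho$. Suppose that whenever $P_\alpha\lessdot_UP'_\alpha$, the forcing $P'_\alpha$ forces $\dot Q_\alpha\lessdot_{U[G\cap P_\alpha]}\dot Q'_\alpha$. Then $P_\rho\lessdot_UP'_\rho$.}

\medskip
From now on $\kappa$ and $G^*$ are as in Kunen's theorem. Over $L[G^*]$, force with the product, over the limit ordinals $\eta<\omega_1$, of the posets of finite subsets of $\eta$ ordered by end extension. This ccc forcing adds cofinal sets $C_\eta\subseteq\eta$ of order type $\omega$. Our ground model is $V=L[G^*][\vec C]$. It satisfies GCH, $\omega_1=\kappa$ and $\omega_2=(\kappa^+)^L$. By an \emph{extension} we mean a generic extension of $V$ by a ccc forcing of size at most $\aleph_2$.

In $L$, fix a $\diamondsuit_\kappa$-sequence $(D_\eta)$. For $\alpha<\omega_2$ let $b_\alpha$ be the $\alpha$-th subset of $\kappa$ in the order $<_L$, and let $S_\alpha$ be the set of limit $\eta$ with $b_\alpha\cap\eta=D_\eta$. These sets have pairwise bounded intersections. In every extension they are stationary, by the $\kappa$-cc, and $\alpha\mapsto S_\alpha$ is $\Sigma_1$-definable with parameters over $H(\aleph_2)$.

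\begin{definition}
$\Gamma_\alpha$ is the graph on $\omega_1$ with the edges $\{\xi,\eta\}$ for $\eta\in S_\alpha$ and $\xi\in C_\eta$. A colouring is a function into $\omega$ that gives different values to adjacent vertices. If $\delta$ is a countably infinite successor ordinal or $\delta=\omega_1$, then $\CC^\delta_\alpha$ is the forcing of colourings of finite subsets of $\delta$ with respect to $\Gamma_\alpha$. We write $\CC_\alpha$ for $\CC^{\omega_1}_\alpha$.
\end{definition}

A condition can be extended to any new vertex by any unused colour. So these forcings are atomless, and $\CC_\alpha$ adds a colouring of $\Gamma_\alpha$.

\begin{lemma}\label{colour}
The following hold in every extension.
\begin{enumerate}[(a)]
\item If $\delta\le\delta'$, then $\CC_\alpha^\delta\lessdot\CC_\alpha^{\delta'}$.
\item Let $Y$ be a stationary set of limit ordinals and $u_\eta\in\CC_\alpha$ for $\eta\in Y$. There is a stationary $Y'\subseteq Y$ such that for $\zeta<\eta$ in $Y'$ we have $u_\zeta\rest\zeta=u_\eta\rest\eta$ and $\dom(u_\zeta)\subseteq\eta$, and every edge between $\dom(u_\zeta)\setminus\zeta$ and $\dom(u_\eta)\setminus\eta$ has $\eta$ as its upper end.
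\item $\CC_\alpha$ is Knaster.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Extend $u\in\CC^{\delta'}_\alpha$ to the finite sets $C_\nu\cap\delta$ for limit $\nu\in\dom(u)\setminus\delta$. Its restriction to $\delta$ is then a projection.

(b) By Fodor's lemma, make the finite sets $u_\eta\rest\eta$ and $\bigcup\{C_\nu\cap\eta\mid\eta<\nu\in\dom(u_\eta)\}$ constant. Then intersect with a club.

(c) From an uncountable $\Delta$-system of conditions, choose distinct $u_\eta$ with $\eta\notin\dom(u_\eta)$ for all large limit $\eta$, and apply (b).
\end{proof}

An \emph{index} is a pair $d=(I,\delta)$, where $I\in V$ is a bounded subset of $\omega_2$ and $\delta$ is as above. Indices are ordered by inclusion in both components. We call $d$ \emph{countable} if $I$ and $\delta$ are, and write $d\rest\alpha=(I\cap\alpha,\delta)$. By the ccc, in every extension countably many countable indices below $d$ have a countable upper bound below $d$.

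\begin{definition}\label{envelope}
For $d=(I,\delta)$, the forcing $\EE_d$ is the iteration along $I$ whose iterand at $\alpha\in I$ is
$$\QQ_{\alpha,d}=\CC^\delta_\alpha\times\WW_{d\rest\alpha},$$
computed in the model reached at that stage. Here
$$\WW_d=\prod_{p\in\EE_d}\WW(\EE_d\below p),$$
except that $\WW_d$ is trivial if $I=\emptyset$. For $d=(\rho,\omega_1)$ we write $\EE_\rho$ and $\WW_\rho$.
\end{definition}

Thus at stage $\alpha$ the definition of $\EE_{d\rest\alpha}$ is evaluated anew. Formally, one defines names by recursion on the order type of $I$, for all extensions at once. A superscript shows the extension in which a forcing is computed. We treat the elements of $I$ as atoms and use only hereditarily countable names, forced by the trivial condition to belong to the iterand. This is no restriction for ccc forcings, and it makes all conditions hereditarily countable.

\begin{lemma}\label{restriction}
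Let $U\subseteq U'$ be extensions and let $d\le d'$ be indices.
\begin{enumerate}[(a)]
\item $\EE_d^U$ and $\QQ^U_{\alpha,d}$ are Knaster in $U'$.
\item $\EE^U_d\lessdot_U\EE^{U'}_{d'}$ and $\QQ^U_{\alpha,d}\lessdot_U\QQ^{U'}_{\alpha,d'}$.
\item $\EE^U_d=\bigcup_e\EE^U_e$ and $\QQ^U_{\alpha,d}=\bigcup_e\QQ^U_{\alpha,e}$, where $e$ ranges over the countable indices below $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $U'$, the forcing $\EE^U_d$ is dense in the iteration whose iterands are the $\QQ_{\alpha,d}^{U[G]}$, where $G$ is the generic below $\alpha$. So (a) follows by induction, because the Knaster property is preserved by products, iterations and the operation $\WW$. For the other parts we use the large cardinal.

\begin{claim}\label{absolute}
For a countable index $e$, membership in $\QQ_{\alpha,e}$, its order, its compatibility relation and the property of being a countable predense subset of it are absolute between extensions.
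\end{claim}
\noindent\textit{Proof of the claim.}
Let $e=(I,\delta)$ and identify $I$ with its order type. Call a relation on the hereditarily countable sets \emph{simple} if a single formula of $L_{\omega_1\omega}$, which lies in $V$ together with its parameters, defines it over $(H(\aleph_1),\in)$ in all extensions. By Kunen's theorem, simple relations are absolute between extensions.

If a ccc forcing is simple, then so is its forcing relation for any such formula and hereditarily countable names. For atomic formulas, one asserts the existence of an assignment of countable antichains to pairs of subnames that satisfies the recursion for Boolean values. The other cases follow by induction on the formula.

Definition \ref{envelope} for a countable index uses only quantifiers over $H(\aleph_1)$, countable conjunctions, the restrictions of countably many graphs $\Gamma_\beta$ to $\delta$, and the forcing relations of shorter iterations. By induction on the order type of $I$, the forcings $\EE_e$ and $\QQ_{\alpha,e}$ are therefore simple. So are the relations in the claim. \hfill$\square_{\text{Claim \ref{absolute}}}$

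\medskip
We prove (b) and (c) together, by induction and for all extensions. Assume first that they hold for $\EE$ and all indices whose first component is contained in $\alpha$. A condition of $\QQ_{\alpha,d}$ mentions only countably many conditions of $\EE_{d\rest\alpha}$, so (c) for $\QQ_{\alpha,d}$ follows from Lemma \ref{tree}. If $U=U'$, then (b) for $\QQ_{\alpha,d}$ follows from Lemmas \ref{tree} and \ref{colour}(a), factor by factor.

It remains to consider $d=d'$ and $U\subseteq U'$. By what we have just shown and by the claim, $\QQ^U_{\alpha,d}$ is a suborder of $\QQ^{U'}_{\alpha,d}$ with the same incompatibility relation. Let $D\in U$ be a maximal antichain of the former and let $u$ be a condition of the latter. As $D$ is countable, there is a countable $e\le d$ with $D\subseteq\QQ^U_{\alpha,e}$ and $u\in\QQ^{U'}_{\alpha,e}$. Now $D$ is predense in $\QQ^U_{\alpha,e}$, and hence in $\QQ^{U'}_{\alpha,e}$ by the claim. So $u$ is compatible with a member of $D$.

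Assume next that (b) and (c) hold for the iterands at all $\alpha<\rho$, and consider indices whose first component is contained in $\rho$. The iteration lemma gives (b) for $\EE$, with trivial iterands at the stages that are missing from $d$. For (c), let $p\in\EE^U_d$. By the ccc there is a countable $e\le d$ containing the support of $p$ such that each $p(\alpha)$ is an $\EE_{e\rest\alpha}$-name and is forced by $\EE_{d\rest\alpha}$ to lie in $\QQ_{\alpha,e}$. By the claim, $\EE_{e\rest\alpha}$ forces this too. Thus $p\in\EE^U_e$.
\end{proof}

For $\alpha<\rho$, let $\dot g_\alpha$ name the colouring of $\Gamma_\alpha$ added by $\EE_\rho$. The next corollary says that a countable part of the iteration leaves the colours of all large vertices free. This would fail if the iteration included almost disjoint coding.

\begin{corollary}\label{chain}
Let $U$ be an extension, $\alpha<\rho<\omega_2$ and $P=\EE^U_\rho\below p$. Then $P$ is the union of an increasing chain of complete suborders $P_\delta$, indexed by all large successor ordinals $\delta<\omega_1$, with the following property. If $y\in P_\delta$, $\delta\le\xi<\omega_1$ and $K\subseteq\omega$ is finite, then some $y'\le y$ in $P$ forces $\dot g_\alpha(\xi)=k$ for some $k\notin K$.
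\end{corollary}
\begin{proof}
In $V$, write $\rho$ as an increasing union of countable sets $I_\delta$ containing $\alpha$, and let $P_\delta=\EE^U_{(I_\delta,\delta)}\below p$ for large $\delta$. Given $y\in P_\delta$, strengthen $y\rest\alpha$ to decide the first component $c\in\CC_\alpha^\delta$ of $y(\alpha)$. Then add $(\xi,k)$ to $c$, where $k$ is outside $K$ and outside the range of $c$.
\end{proof}

\section{The Hitting Property}

The aim of this section is to show that $\WW_\rho$ colours none of the graphs, although $\EE_\rho$ colours $\Gamma_\alpha$ for every $\alpha<\rho$. Fix $\alpha<\omega_2$. We work in extensions throughout.

\begin{definition}
Let $\bar g$ be a finite sequence of functions from $\omega_1$ to $\omega$. The property $\Hit(\bar g)$ says the following. Suppose $X\subseteq\omega_1$ is uncountable, $t_\xi\subseteq\omega_1$ for $\xi\in X$ are pairwise disjoint finite sets with $\xi\in t_\xi$, $Y\subseteq S_\alpha$ is stationary, and $g[X]\cap g[Y]=\emptyset$ for every $g$ in $\bar g$. Then there are $\xi\in X$ and $\eta\in Y$ with $C_\eta\cap t_\xi=\{\xi\}$.
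\end{definition}

\begin{lemma}\label{start}
$\Hit(\emptyset)$ holds in $V$. It implies that $\Gamma_\alpha$ has no colouring.
\end{lemma}
\begin{proof}
Given $(t_\xi)_{\xi\in X}$ in $V$, there is a club of $\eta$ such that $(t_\xi)_{\xi\in X\cap\eta}$ belongs to $L[G^*][\vec C\rest\eta]$ and consists of subsets of $\eta$ whose minima are cofinal in $\eta$. Any finite $c\subseteq\eta$ has an end extension $c\cup\{\xi,\max t_\xi+1\}$ with $\xi\in X\cap\eta$ and $t_\xi$ above $c$. By genericity, $C_\eta\cap t_\xi=\{\xi\}$ for some $\xi\in X$.

If $g$ were a colouring, we could take for both $X$ and $Y$ a stationary subset of $S_\alpha$ on which $g$ is constant. With $t_\xi=\{\xi\}$ we would get an edge inside this set.
\end{proof}

We will use the following fact about conditions $(x_\eta)_{\eta\in Y}$ in a ccc forcing, where $Y\subseteq\omega_1$ and $\dot Y=\{\eta\mid x_\eta\in G\}$.
\begin{itemize}
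\item[$(*)$] All but countably many $x_\eta$ force that $\dot Y$ is uncountable, and all but non-stationarily many force that $\dot Y$ is stationary.
\end{itemize}
Indeed, by the ccc there are a countable ordinal which is forced to bound $\dot Y$ if $\dot Y$ is countable, and a club which is forced to miss $\dot Y$ if $\dot Y$ is non-stationary.

\begin{definition}
Let $Q$ be ccc and let $\bar g$ be a finite sequence of $Q$-names for functions from $\omega_1$ to $\omega$. An obstruction for $(Q,\bar g)$ is a family $(u_\eta,\xi_\eta,t_\eta)_{\eta\in Y}$, where $Y\subseteq S_\alpha$ is stationary, $u_\eta\in Q$, and $t_\eta$ is a finite set containing $\xi_\eta$, such that:
\begin{enumerate}
\item if $\zeta<\eta$ are in $Y$, then $t_\zeta$ lies strictly between $\zeta$ and $\eta$;
\item for each $\dot g$ in $\bar g$ there are $m\ne k$ such that every $u_\eta$ forces $\dot g(\xi_\eta)=m$ and $\dot g(\eta)=k$;
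\item if $\zeta,\eta\in Y$ and $C_\eta\cap t_\zeta=\{\xi_\zeta\}$, then $u_\zeta$ and $u_\eta$ are incompatible.
\end{enumerate}
\end{definition}

The hypothesis of item 3 implies $\zeta<\eta$. An obstruction remains one if we strengthen the $u_\eta$ or shrink $Y$ to a stationary set.

\begin{lemma}\label{obstruction}
$Q$ forces $\Hit(\bar g)$ if and only if there is no obstruction for $(Q,\bar g)$.
\end{lemma}
\begin{proof}
Given an obstruction, by $(*)$ some condition forces that $Y'=\{\eta\mid u_\eta\in G\}$ is stationary. Then $X=\{\xi_\eta\mid\eta\in Y'\}$, the sets $t_\eta$ and $Y'$ violate $\Hit(\bar g)$.

Conversely, suppose $u$ forces that $\dot X$, $(\dot t_\xi)$ and $\dot Y$ violate $\Hit(\bar g)$. For stationarily many $\eta$, some $u_\eta\le u$ forces $\eta\in\dot Y$. Strengthen it to force $\xi_\eta\in\dot X$ and $\dot t_{\xi_\eta}=t_\eta$ for some $\xi_\eta$ and $t_\eta$ with $\min t_\eta>\eta$, and to decide $\bar g$ at $\xi_\eta$ and at $\eta$. On a stationary subset this is an obstruction.
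\end{proof}

\begin{lemma}\label{easy}
\begin{enumerate}[(a)]
\item Let $(P_\beta)_{\beta\le\lambda}$ be a ccc iteration of limit length and let $\bar g$ consist of $P_{\beta_0}$-names, $\beta_0<\lambda$. If $P_\beta$ forces $\Hit(\bar g)$ whenever $\beta_0\le\beta<\lambda$, then so does $P_\lambda$.
\item Assume $\Hit(\bar g)$. Then $\CC_\beta$ forces $\Hit(\bar g)$ for $\beta\ne\alpha$, and $\CC_\alpha$ forces $\Hit(\bar g,\dot g_\alpha)$, where $\dot g_\alpha$ names the generic colouring.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take an obstruction for $P_\lambda$. By Fodor's lemma we may assume that the supports of the $u_\eta$ form a $\Delta$-system. Let $\beta\in[\beta_0,\lambda)$ be above its root. The conditions $u_\eta\rest\beta$ then give an obstruction for $P_\beta$.

(b) Take an obstruction for $\CC_\beta$. If $\beta\ne\alpha$, we may assume $Y\cap S_\beta=\emptyset$. If $\beta=\alpha$, we may assume $\eta,\xi_\eta\in\dom(u_\eta)$. Shrink $Y$ as in Lemma \ref{colour}(b). The sets $t'_\eta=t_\eta\cup(\dom(u_\eta)\setminus\eta)$ are pairwise disjoint, so $\Hit(\bar g)$ gives $\zeta<\eta$ in $Y$ with $C_\eta\cap t'_\zeta=\{\xi_\zeta\}$. The only possible edge between $\dom(u_\zeta)\setminus\zeta$ and $\dom(u_\eta)\setminus\eta$ is $\{\xi_\zeta,\eta\}$. If $\beta\neq\alpha$ it is not an edge, and if $\beta=\alpha$ its ends have different colours by item 2. So $u_\zeta\cup u_\eta$ is a condition, contrary to item 3.
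\end{proof}

The next lemma is the central step. It is stated for forcings computed in a smaller model, so that it can be applied to their finite powers.

\begin{lemma}\label{preserve}
Let $U_0\subseteq U$ be extensions, let $\rho<\omega_2$, and suppose that $\Hit(\bar g)$ holds in $U$. Then, forcing over $U$:
\begin{enumerate}[(a)]
\item $\EE^{U_0}_\rho$ forces $\Hit(\bar g)$ if $\rho\le\alpha$, and $\Hit(\bar g,\dot g_\alpha)$ if $\alpha<\rho$;
\item $\WW^{U_0}_\rho$ forces $\Hit(\bar g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $\rho$, for all $U_0$, $U$ and $\bar g$. Over $U$, the iterands of $\EE^{U_0}_\rho$ are $\CC_\beta\times\WW_\beta^{U_0[G]}$ for $\beta<\rho$, where $G$ is the generic below $\beta$. So (a) follows from Lemma \ref{easy} and from (b) for smaller ordinals.

For (b), regard the product $\WW^{U_0}_\rho$ as an iteration of its factors. As $U$ is arbitrary, by Lemma \ref{easy}(a) it suffices to treat one factor $Q=\WW(P)^{U_0}$, where $P=\EE_\rho^{U_0}\below p$. Work in $U$ and suppose that $(u_\eta,\xi_\eta,t_\eta)_{\eta\in Y}$ is an obstruction for $(Q,\bar g)$. We may assume that each $u_\eta$ is realized by a word $\bar p_\eta$ of the same length $n$. Put $R=P^n$. If $\rho\le\alpha$, then $(\bar p_\eta,\xi_\eta,t_\eta)_{\eta\in Y}$ is an obstruction for $(R,\bar g)$, which contradicts (a) applied $n$ times.

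So assume $\alpha<\rho$. Then $R$ adds $n$ colourings of $\Gamma_\alpha$. Strengthening the words and shrinking $Y$, we may assume that $\bar p_\eta$ decides the $n$ colours of $\xi_\eta$ and the $n$ colours of $\eta$, with values that do not depend on $\eta$. Let $K$ be the finite set of these values. Take the chain of Corollary \ref{chain}, put $R_\delta=P_\delta^n$, and discard an initial segment of $Y$ so that $R_{\zeta+1}$ is defined for all $\zeta\in Y$.

For each $\zeta\in Y$, take a projection of $\bar p_\zeta$ to $R_{\zeta+1}$. Since $\xi_\zeta\ge\zeta+1$, it can be strengthened to some $\bar r_\zeta\in R$ that gives $\xi_\zeta$ colours outside $K$ in all $n$ colourings and settles $(u_\zeta,\bar p_\zeta)$. Let $\bar y_\zeta\in R_{\zeta+1}$ be a projection of $\bar r_\zeta$ below the first projection. Then $\bar y_\zeta$ is a projection of both $\bar p_\zeta$ and $\bar r_\zeta$. Choose an uncountable $Z\subseteq Y$ on which the colours given to $\xi_\zeta$ by $\bar r_\zeta$ are constant, and let $K'$ be the set of these colours. For $\zeta\in Z$ put
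$$x_\zeta=(\bar p_\zeta,\bar r_\zeta,\bar r_\zeta)\in R^3.$$

\begin{claim}\label{diagonal}
There is $\bar y\in R$ such that $\bar y$ forces $\{\eta\in Y\mid\bar p_\eta\in G\}$ to be stationary, and $(\bar y,\bar y,\bar y)$ forces in $R^3$ that $\{\zeta\in Z\mid x_\zeta\in G\}$ is uncountable.
\end{claim}
\noindent\textit{Proof of the claim.}
Take maximal antichains $D\subseteq R$ and $D'\subseteq R^3$ whose members decide the first and the second statement respectively. They are countable. By $(*)$, after removing a non-stationary set from $Y$ before choosing $Z$, we may assume that every $\bar p_\zeta$ forces the first statement. Again by $(*)$, there is $\zeta\in Z$ such that $x_\zeta$ forces the second statement, $D\subseteq R_{\zeta+1}$ and $D'\subseteq R_{\zeta+1}^3$. Let $\bar y=\bar y_\zeta$. A member of $D$ that is compatible with $\bar y$ is compatible with $\bar p_\zeta$, so it forces the first statement. In the same way, a member of $D'$ that is compatible with $(\bar y,\bar y,\bar y)$ is compatible with $x_\zeta$, so it forces the second. \hfill$\square_{\text{Claim \ref{diagonal}}}$

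\medskip
Fix $\delta$ with $\bar y\in R_\delta$. The set $Y'$ of those $\eta\in Y\setminus\delta$ with $\bar p_\eta\parallel\bar y$ is stationary. For $\eta\in Y'$ choose $\bar p'_\eta\le\bar p_\eta,\bar y$. By Corollary \ref{chain}, choose also $\bar q_\eta\le\bar y$ that gives $\eta$ colours outside $K\cup K'$ in all $n$ colourings and settles $(u_\eta,\bar p_\eta)$. Put
$$z_\eta=(\bar q_\eta,\bar q_\eta,\bar p'_\eta)\le(\bar y,\bar y,\bar y).$$
By $(*)$ and the claim, there is a generic $G\subseteq R^3$ over $U$ for which $Y''=\{\eta\in Y'\mid z_\eta\in G\}$ is stationary and $X=\{\xi_\zeta\mid\zeta\in Z,\ x_\zeta\in G\}$ is uncountable. By (a) applied $3n$ times, $U[G]$ satisfies $\Hit$ for $\bar g$ together with the $3n$ generic colourings. Their values on $X$ and $Y''$ are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & on $X$ & on $Y''$\\ \hline
first copy of $R$ & in $K$ & outside $K\cup K'$\\
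second copy of $R$ & in $K'$ & outside $K\cup K'$\\
third copy of $R$ & in $K'$ & in $K$
\end{tabular}
\end{center}
Since $K\cap K'=\emptyset$, each of these colourings maps $X$ and $Y''$ to disjoint sets. The functions in $\bar g$ do so by item 2 in the definition of an obstruction. Hence there are $\zeta$ and $\eta$ with $x_\zeta,z_\eta\in G$ and $C_\eta\cap t_\zeta=\{\xi_\zeta\}$. From $x_\zeta\parallel z_\eta$ we get
$$\bar p_\zeta\parallel\bar q_\eta,\qquad\bar r_\zeta\parallel\bar q_\eta,\qquad\bar r_\zeta\parallel\bar p_\eta.$$
By Lemma \ref{zigzag}, $u_\zeta\parallel u_\eta$. This contradicts item 3.
\end{proof}

\section{The Classification}

Let $U$ be an extension and let $x,y\in2^{\omega_1}\cap U$. Write $x\approx_Uy$ if, for some $\rho<\omega_2$, some condition of $\EE^U_\rho$ forces $x\cong y$ over $U$.

We define in $V$ an iteration $(\PP_\alpha)_{\alpha\le\omega_2}$, and denote by $U_\alpha$ the model reached at stage $\alpha$. Along the way some stages are \emph{selected}. The iterand at $\alpha$ is
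$$\CC_\alpha\times\WW_\alpha^{U_\alpha}\ \text{ if $\alpha$ is selected},\qquad\WW_\alpha^{U_\alpha}\ \text{ otherwise}.$$
At stage $\alpha=\omega_1\cdot\beta$ a bookkeeping function provides some $z_\beta\in2^{\omega_1}\cap U_\alpha$. Call $\beta$ \emph{new} if there is no $\beta'<\beta$ with $z_{\beta'}\approx_{U_\alpha}z_\beta$. Define $x_\beta\in2^{\omega_1}$ by letting $x_\beta(0)=1$ exactly when $\beta$ is new, and $x_\beta(1+i)=z_\beta(i)$. In the interval $[\alpha,\alpha+\omega_1)$ we select the stages
$$\omega_1\cdot\beta+2\cdot i+x_\beta(i),\qquad i<\omega_1.$$

The iteration is ccc and has size $\aleph_2$. So the final model $U_{\omega_2}$ satisfies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, and each of its subsets of $\omega_1$ appears at an earlier stage. As usual, we choose the bookkeeping so that every element of $2^{\omega_1}$ in the final model is some $z_\beta$.

\begin{lemma}\label{final}
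Let $\alpha<\omega_2$. The following hold in $U_{\omega_2}$.
\begin{enumerate}[(a)]
\item $\Gamma_\alpha$ has a colouring if and only if $\alpha$ is selected.
\item For $x,y\in2^{\omega_1}\cap U_\alpha$, $x\cong y$ if and only if $x\approx_{U_\alpha}y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\alpha$ is selected, a colouring is added at stage $\alpha$. Consider the property $\Hit(\emptyset)$ for this $\alpha$. It holds in $U_\alpha$ by Lemmas \ref{start}, \ref{easy} and \ref{preserve}(b). Whether $\alpha$ is selected is decided in $U_\alpha$. If it is not, the same lemmas show that the rest of the iteration preserves $\Hit(\emptyset)$, so there is no colouring.

(b) Suppose that $p\in\EE^{U_\alpha}_\rho$ forces $x\cong y$. By Lemma \ref{restriction}(b) we may assume $\rho>\alpha$, and $p$ forces the same over $U_\rho$ as a condition of $\EE^{U_\rho}_\rho$. The iterand at stage $\rho$ has the factor $\WW(\EE_\rho\below p)$, computed in $U_\rho$. By Lemma \ref{addiso} it adds an isomorphism.

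Conversely, suppose that $x\cong y$ holds in $U_\rho$, where $\alpha<\rho<\omega_2$. In $U_\alpha$, let $P$ be the part of our iteration between $\alpha$ and $\rho$, with trivial iterands below $\alpha$. Its iterand at $\gamma$ is a complete suborder of $\CC_\gamma\times\WW_\gamma$, computed in the model reached at that stage. By Lemma \ref{restriction}(b) and the iteration lemma, $P\lessdot\EE_\rho^{U_\alpha}$. Some condition of $P$ forces $x\cong y$, and so $x\approx_{U_\alpha}y$.
\end{proof}

\begin{theorem}\label{main}
Assume that there is a weakly compact cardinal in $L$. Then $L$ has a generic extension in which $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and the following holds. There is a sequence $(w_\gamma)_{\gamma<\omega_2}$ in $2^{\omega_1}$, $\Sigma_1$-definable with parameters over $H(\aleph_2)$, such that every structure of size $\aleph_1$ is isomorphic to $\A_{w_\gamma}$ for exactly one $\gamma$.
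\end{theorem}
\begin{proof}
Work in $U_{\omega_2}$. By Lemma \ref{final}(a), $x=x_\beta$ if and only if there is a sequence $(g_i)_{i<\omega_1}$ such that each $g_i$ is a colouring of $\Gamma_{\omega_1\cdot\beta+2\cdot i+x(i)}$. This is a $\Sigma_1$ statement over $H(\aleph_2)$ in the parameters $\omega_1$, $\vec C$ and $(D_\eta)$. So $\beta\mapsto z_\beta$ is $\Sigma_1$-definable, and the set of new $\beta$ is $\Delta_1$-definable.

By Lemma \ref{final}(b), $\beta$ is new exactly when $z_\beta$ is not isomorphic to any earlier $z_{\beta'}$. Hence each isomorphism class contains $z_\beta$ for exactly one new $\beta$. There are $\aleph_2$ classes. The increasing enumeration $(\beta_\gamma)_{\gamma<\omega_2}$ of the new ordinals is $\Sigma_1$-definable, by recursion in $H(\aleph_2)$. Put $w_\gamma=z_{\beta_\gamma}$.
\end{proof}

Let $I(\aleph_1,T)$ be the number of models of $T$ of size $\aleph_1$ up to isomorphism.

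\begin{corollary}\label{cor}
If a weakly compact cardinal is consistent, then so is the conjunction of the following statements.
\begin{enumerate}[(a)]
\item The relation $\cong$ is $\Delta^1_1$, and so is $\cong_T$ for every countable theory $T$.
\item Some $\Sigma^1_1$ set meets every isomorphism class in exactly one point, and some $\Delta^1_1$ function reduces $\cong$ to equality on $2^{\omega_1}$.
\item For countable theories $T$ and $T'$, there is a $\Delta^1_1$ reduction of $\cong_T$ to $\cong_{T'}$ if and only if $I(\aleph_1,T)\le I(\aleph_1,T')$.
\end{enumerate}
\end{corollary}
\begin{proof}
A weakly compact cardinal is weakly compact in $L$, so we may use the model of Theorem \ref{main}. Let $\gamma(x)$ be the unique $\gamma$ with $x\cong w_\gamma$. This function is total and $\Sigma_1$-definable, and $x\not\cong y$ if and only if $\gamma(x)\ne\gamma(y)$. This gives (a). For (b), take the set of all $w_\gamma$ and the function $x\mapsto w_{\gamma(x)}$.

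In (c) the inequality is clearly necessary. Suppose it holds. The sets $J=\{\gamma\mid\A_{w_\gamma}\models T\}$ and $J'=\{\gamma\mid\A_{w_\gamma}\models T'\}$ are $\Delta_1$-definable, and there is a $\Sigma_1$-definable injection $h:J\to J'$. If $|J|\le\aleph_1$, any injection can be used as a parameter. Otherwise both sets have order type $\omega_2$, and we take the increasing bijection. The required reduction is $x\mapsto w_{h(\gamma(x))}$.
\end{proof}

\begin{corollary}
If a weakly compact cardinal is consistent, then each of the statements ``$\cong$ is $\Delta^1_1$'' and ``$\cong$ is a $\Sigma^1_1$-complete set'' is independent of $\mathrm{ZFC}+2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. The first implies $\mathfrak p=\aleph_1<\mathfrak b$.
\end{corollary}
\begin{proof}
Use Corollary \ref{cor} and Theorem \ref{complete}, which applies in a model of Martin's axiom with $2^{\aleph_0}=\aleph_2$.
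\end{proof}

\end{document}
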